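\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Monotone shear and global regularity]{Monotone shear and global regularity for the 2D Boussinesq system with only vertical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Boussinesq system with vertical viscosity and no thermal diffusion, whose global regularity is a long-standing problem. We prove, for smooth solutions of any size, that a singularity can form only where the vertical derivative of the horizontal velocity degenerates. On $\T\times\R$ we show that this never happens near the Couette flow. The temperature has to be small only in $L^2\cap L^\infty$. Consequently every smooth initial datum, however large, generates a global smooth solution once a sufficiently strong Couette flow is superposed. A bounded temperature does not produce a Lipschitz velocity in this system. The proof uses a hypoelliptic normal form to show that the flow map is nevertheless Lipschitz.
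\end{abstract}

\maketitle

\section{Introduction}

The Boussinesq system describes an incompressible fluid driven by buoyancy. In models of the atmosphere and the ocean its dissipation is strongly anisotropic, and one wants to know which dissipative terms are needed to keep solutions smooth and basic flows stable. The system with vertical dissipation reads
\begin{equation}\label{B}
\begin{cases}
\p_t\bU+\bU\cdot\nabla\bU+\nabla p=\nu\p_y^2\bU+\theta e_2,\qquad \dv\bU=0,\\
\p_t\theta+\bU\cdot\nabla\theta=\mu\p_y^2\theta .
\end{cases}
\end{equation}
Here $\bU=(U,v)$ is the velocity, $p$ the pressure and $\theta$ the temperature. The point $z=(x,y)$ lies in $\Omega=\R^2$ or $\Omega=\T\times\R$. All our results concern the case
$$\nu>0,\qquad \mu=0 .$$

Global regularity for the 2D Boussinesq system is known with full viscosity alone or full diffusion alone (Chae \cite{Ch}, Hou and Li \cite{HL}). It is also known with horizontal viscosity alone or horizontal diffusion alone (Danchin and Paicu \cite{DP}, see also \cite{LLT}). Vertical dissipation is less effective, because the vorticity is forced by the horizontal derivative $\p_x\theta$. Cao and Wu \cite{CW} proved global regularity for \eqref{B} when both $\nu$ and $\mu$ are positive, building on \cite{ACW}, and Li and Titi \cite{LT} weakened the assumptions on the data. These proofs need $\mu>0$. To our knowledge the case $\mu=0$ has remained open, even for small Sobolev perturbations of the Couette flow.

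The stability theory of the Couette flow has the same gap. For $\nu,\mu>0$, Tao and Wu \cite{TW} treated the linearized problem. Deng, Wu and Zhang \cite{DWZ} then proved nonlinear stability for $\nu=\mu$, with vorticity of size $\nu^{2/3}$ and temperature of size $\nu$ in Sobolev spaces. Their key tool, and our starting point, is the horizontal smoothing of the hypoelliptic operator $y\p_x-\nu\p_y^2$. Larger perturbations were treated in \cite{ZZ,NZ}, always with thermal diffusion. Without thermal diffusion, Masmoudi, Said-Houari and Zhao \cite{MSZ} proved stability for full viscosity and Gevrey data. Zillinger \cite{Zi} proved stability for the linearized equations with vertical viscosity alone, while his nonlinear result requires $\mu>0$.

We show that a monotone shear can take over the role of thermal diffusion in the regularity problem. The effect is local and needs no smallness.

\subsection{Results}

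We write
$$\bU=(Ay,0)+\bu,\qquad \bu=(u,v),\qquad \omega=\p_xv-\p_yu,$$
where $A\in\R$. The choice $A=0$ gives the usual finite energy solutions. A \emph{smooth solution} on $[0,T)$ is one with $(\bu,\theta)\in C([0,T);H^s)$ for every $s$ and
\begin{equation}\label{press}
\nabla p=\Q\big(\theta e_2-2v\,\p_y\bU\big),\qquad \Q=\nabla\Delta^{-1}\dv .
\end{equation}
This is the usual pressure, since $\dv(\bU\cdot\nabla\bU)=2\dv(v\,\p_y\bU)$.

Data $(\bu^{(0)},\theta^{(0)})\in H^\infty=\bigcap_sH^s$ with $\dv\bu^{(0)}=0$ generate a unique maximal smooth solution. It continues beyond a finite time $T$ if
\begin{equation}\label{BKM}
\int_0^T\|\nabla\theta\|_{L^\infty}\,dt<\infty .
\end{equation}
The classical proof \cite{CN} applies, because the viscosity has a good sign, $Ay\p_x$ is skew-adjoint and its commutators with derivatives lose no regularity, and $\omega$ obeys the maximum principle with source $\p_x\theta$.

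We abbreviate $\|\cdot\|_q=\|\cdot\|_{L^q}$ and often write derivatives as subscripts. Let $[f]_{x,\gamma}$ and $[f]_{y,\gamma}$ be the H\"older seminorms in one variable, taken uniformly in the other, and put
$$\|f\|_*=\|f\|_\infty+[f]_{x,\frac59}+[f_y]_{y,\frac23}.$$

We begin with two propositions. The first is linear. It concerns
$$L_0=\p_t+U\p_x-\p_y^2$$
on $\R^2$, or on a cylinder of period at least $2\pi$, for $t_0\le t\le t_1$. The coefficient $U(t,x,y)$ is smooth, its spatial derivatives of positive order are bounded, and
\begin{equation}\label{MN}
M^{-1}\le U_y\le M,\qquad |U_x|\le N .
\end{equation}
Only $M$ and $N$ enter the estimates.

\begin{prop}\label{lin}
Assume \eqref{MN} with $M,N\ge1$. Let $24\le q<\infty$ and $f,L_0f\in C([t_0,t_1];H^\infty)$. Then
\begin{align}
\sup_t\|f\|_*&\le C_qM^{10}\Big(\|f(t_0)\|_{W^{2,\infty}}+\sup_t\big(N\|f\|_q+\|L_0f\|_q\big)\Big),\label{lin1}\\
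\sup_t\big(\|f_y\|_2+\||D_x|^{\frac12}f\|_2\big)&\le CM^{3}\Big(\|f(t_0)\|_{H^1}+\sup_t\big(N\|f\|_2+\|L_0f\|_2\big)\Big).\label{lin2}
\end{align}
\end{prop}

The second proposition holds for all solutions, monotone or not.

\begin{prop}\label{apr}
Let $(\bu,\theta)$ be a smooth solution on $[0,T)$ with $T<\infty$. For all $2\le q<\infty$ and $0<\gamma<1$,
$$\sup_{t<T}\big(\|v\|_q+\|u\|_\infty+[u]_{y,\gamma}\big)<\infty .$$
Moreover $p=P+p'$ with $\sup_{t<T}(\|P\|_q+\|\nabla p'\|_q)<\infty$.
\end{prop}

Our first main result locates the possible singularities.

\begin{thm}\label{reg}
Let $\Omega=\R^2$ or $\T\times\R$, $\nu>0$, $\mu=0$ and $A\in\R$. Let $(\bu,\theta)$ be a smooth solution on $[0,T)$ with $T<\infty$.
\begin{enumerate}
\item If $z_*\in\Omega$ and $\displaystyle\liminf_{(t,z)\to(T,z_*)}|\p_yU(t,z)|>0$, then $\nabla\bU$ and $\nabla\theta$ are bounded near $(T,z_*)$.
\item If $\displaystyle\liminf_{t\to T}\,\inf_\Omega|\p_yU(t)|>0$, then the solution extends smoothly beyond $T$.
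\end{enumerate}
\end{thm}

No upper bound on the solution is assumed. The hypothesis is the analogue of Oleinik's monotonicity condition in boundary layer theory \cite{OS}. Part (2) is relevant when $A\ne0$, while part (1) also applies to finite energy solutions. Our second main result shows that near the Couette flow the hypothesis holds for all time.

\begin{thm}\label{stab}
Let $\Omega=\T\times\R$, $A=1$, $0<\nu\le1$, $\mu=0$ and $\beta>\frac23$. There are $\varepsilon_0,C>0$, depending only on $\beta$, with the following property. If the data belong to $H^\infty$ and
$$\|\omega^{(0)}\|_{H^3}+\|\theta^{(0)}\|_{\infty}+\nu^{-\frac12}\|\theta^{(0)}\|_{2}\le\varepsilon\nu^\beta,\qquad \varepsilon\le\varepsilon_0,$$
then the smooth solution is global, and for all $t\ge0$
\begin{gather}
\|\p_y\bu(t)\|_\infty\le C\varepsilon\nu^{\frac16},\qquad
\|\bu_{\ne}(t)\|_2+\|\p_y\bu_{\ne}(t)\|_2\le C\varepsilon\nu^\beta,\label{st1}\\
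\|\nabla\theta(t)\|_\infty\le e^{Ct}\sup_{0\le s\le1}\|\nabla\theta(s)\|_\infty .\label{st2}
\end{gather}
Here $\bu_{\ne}$ is $\bu$ minus its horizontal average.
\end{thm}

The derivatives of $\theta^{(0)}$ may be arbitrarily large. A change of time scale removes the smallness altogether.

\begin{coro}\label{large}
Let $\Omega=\T\times\R$, $\nu>0$, $\mu=0$, and let the data in $H^\infty$ be arbitrary. There is an absolute constant $C$ such that the smooth solution is global whenever
$$|A|\ge C\Big(\nu+\nu^{-3}\|\omega^{(0)}\|_{H^3}^4+\nu^{-\frac35}\|\theta^{(0)}\|_\infty^{\frac45}+\nu^{-\frac53}\|\theta^{(0)}\|_2^{\frac43}\Big).$$
\end{coro}

Results of this type are known for the Keller--Segel system \cite{KX,BH}, where the flow enhances the diffusion of the density. Here the temperature has no diffusion to enhance.

\begin{rem}
We do not decide whether singularities occur where $\p_yU$ degenerates. Theorem \ref{stab} gives stability in the sense of Lyapunov. We claim neither decay of the perturbation nor optimality of the powers of $\nu$.
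\end{rem}

\subsection{Sketch of the proof}

Take $\nu=1$. Along a particle trajectory,
\begin{equation}\label{ode}
\frac d{dt}\theta_x=v_y\theta_x-v_x\theta_y,\qquad \frac d{dt}\theta_y=-U_y\theta_x-v_y\theta_y .
\end{equation}
Where the flow is monotone, Propositions \ref{lin} and \ref{apr} lead to bounds for $U_y$ and $v_y$. The coefficient $v_x$ cannot be bounded in terms of $\|\theta\|_\infty$. Indeed, for $A=1$ the Kelvin waves
$$\theta=\cos n(x-ty),\qquad \omega=-n^{\frac13}b(n^{\frac23}t)\sin n(x-ty),$$
with $b(s)=\int_{-\infty}^se^{(\sigma^3-s^3)/3}d\sigma\approx(1+s^2)^{-1}$, solve the nonlinear system. They have $U_y=1+O(n^{-1})$, but $v_x$ has size $n^{1/3}$ at $t=0$.

In this example the time integral of $v_x$ is only $O(n^{-1/3})$. We prove that in every monotone flow the signed integral $\int v_x\,dt$ along a trajectory is bounded, which is enough to solve \eqref{ode}. Without shear this fails, as the solutions $U=0$, $v=t\sin nx$, $\theta=\sin nx$ show.

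To bound the integral we use a normal form with two steps at each horizontal frequency $r^{-3}$. First we test the equation for $v$ against a Green function of the shear profile seen by the particle. This writes the corresponding piece of $v_x$ as a time derivative, plus small errors, plus an average of $\theta$ of size $r^{-1}$. Next we use the fact that the shear sweeps $\theta$ past the particle. This makes the large average a time derivative as well.

The errors are summable over $r$ only if the profile changes slowly enough in time. We obtain this from a H\"older bound in $y$ for the horizontal acceleration. That bound comes from the unknown $U_y-\p_x\Delta^{-1}\theta$, chosen in the spirit of Hmidi, Keraani and Rousset \cite{HKR}.

For Theorem \ref{stab} it remains to keep $U_y$ close to $1$. There we treat $\theta$ as a bounded force that does not decay. High horizontal frequencies are controlled by Proposition \ref{lin}, and low ones by the enhanced dissipation of the vorticity.

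Section \ref{s2} proves the two propositions. Section \ref{s3} proves Theorem \ref{reg}, and Section \ref{s4} proves Theorem \ref{stab} and Corollary \ref{large}.

\section{Proofs of Propositions \ref{lin} and \ref{apr}}\label{s2}

Let $S(t,s)$ be the solution operator of $L_0f=0$, given by the Feynman--Kac formula. It preserves positivity and $H^\infty$, and its norm on $L^m$ is at most $e^{N(t-s)}$ for $1\le m\le\infty$.

The next lemma applies the maximum principle to the hypocoercive functional of H\'erau and Villani \cite{He,Vi}. Pointwise estimates of this kind are known, see \cite{GW,Ba,PR}. We include the proof because we need the dependence on $M$ and $N$.

\begin{lem}\label{grad}
Assume \eqref{MN} with $N\ge0$. If $t>s$, $N(t-s)\le1$ and $2\le m\le\infty$, then
$$(t-s)^{\frac12}\|\p_yS(t,s)f\|_m+(t-s)^{\frac32}\|\p_xS(t,s)f\|_m\le CM^3\|f\|_m .$$
\end{lem}

\begin{proof}
Take $s=0$ and $g=S(t,0)f$. Then
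\begin{equation}\label{der}
L_0g_x=-U_xg_x,\qquad L_0g_y=-U_yg_x .
\end{equation}
The quadratic form $\mathcal Q(a,b)=10Mt\,a^2+t^2ab+\frac{t^3}{10M}b^2$ is at least half of its diagonal part. Put $\mathcal E=150M^5g^2+\mathcal Q(g_y,g_x)$. For $Nt\le1$,
\begin{align*}
L_0\mathcal E={}&-2\mathcal Q(g_{yy},g_{xy})+(10M-300M^5)g_y^2\\
&+(2-20MU_y-tU_x)\,tg_xg_y+\Big(\frac{3-2tU_x}{10M}-U_y\Big)t^2g_x^2\\
\le{}&-290M^5g_y^2+23M^2t|g_xg_y|-\frac{t^2}{2M}g_x^2\le0 .
\end{align*}
The maximum principle gives $\mathcal E\le150M^5S(t,0)(f^2)$. Hence $tg_y^2+t^3g_x^2\le CM^6S(t,0)(f^2)$. Now take the $L^{m/2}$ norm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Let $\tau=t-s\le1/N$ and $g(t)=S(t,s)h$. By \eqref{der},
\begin{equation}\label{gy}
g_y(t)=S(t,s')g_y(s')-\int_{s'}^tS(t,\sigma)(U_yg_x)(\sigma)\,d\sigma,\qquad s\le s'\le t .
\end{equation}
Taking $s'=(s+t)/2$ and using Lemma \ref{grad}, we find $\|g_{yy}(t)\|_\infty\le CM^7\tau^{-1}\|h\|_\infty$. Interpolation with the first order bounds gives $\|g(t)\|_*\le CM^7\tau^{-5/6}\|h\|_\infty$.

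Morrey's inequality on rectangles of size $\tau^{3/2}\times\tau^{1/2}$, together with Lemma \ref{grad} for $m=q$, gives $\|g(t)\|_\infty\le CM^3\tau^{-2/q}\|h\|_q$. We compose these two bounds, and we also interpolate in Lemma \ref{grad} for $m=2$. The result is
$$\|g(t)\|_*\le CM^{10}\tau^{-\frac{11}{12}}\|h\|_q,\qquad
\|g_y(t)\|_2+\||D_x|^{\frac12}g(t)\|_2\le CM^3\tau^{-\frac34}\|h\|_2 .$$
Both singularities are integrable. So for $t\ge t_0+1/N$, Duhamel's formula on $[t-1/N,t]$ gives \eqref{lin1} and \eqref{lin2}.

For smaller $t$ we start from $t_0$, and it remains to bound $g=S(t,t_0)f(t_0)$. By \eqref{der}, $S(t,t_0)$ has norm at most $CM$ on $H^1$ and on $W^{1,\infty}$. Then \eqref{gy} with $s'=t_0$ gives $\|g_{yy}\|_\infty\le CM^5\|f(t_0)\|_{W^{2,\infty}}$. This completes the proof.
\end{proof}

The dilation
\begin{equation}\label{dil}
(\bU,\theta,p)(t,z)\longmapsto\big(\kappa^{-1}\bU,\ \kappa^{-1}\theta,\ \kappa^{-2}p\big)(t,\kappa z),\qquad\kappa=\nu^{\frac12},
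\end{equation}
preserves $A$, turns the viscosity into $1$ and turns the period into $2\pi/\kappa$. \emph{From now on we work with unit viscosity.} The operators $\p_i\p_j\Delta^{-1}$ are bounded on $L^q$ for $1<q<\infty$. By dilation, their norms do not depend on the period.

\begin{proof}[Proof of Proposition \ref{apr}]
Constants may depend on $T$, $A$, $\Omega$, the exponents and the data. The bounds on $v$ follow the approach of \cite{ACW,CW}.

The $L^q$ norms of $\theta$ are conserved. Set $P=-\Delta^{-1}\dv\dv(\bu\otimes\bu)$ and $p'=p-P$, so that $\nabla P=-2\Q(v\bu_y)$ and $\nabla p'=\Q(\theta e_2-2Ave_1)$. Then
$$\p_t\bu+\bU\cdot\nabla\bu-\bu_{yy}+\nabla P=\mathbf f:=\theta e_2-Ave_1-\nabla p',$$
and
$$\|\mathbf f\|_q+\|\nabla p'\|_q\le C(1+\|v\|_q),\qquad \|P\|_q\le C\|\bu\|_{2q}^2 .$$
The energy estimate bounds $\bu$ in $L^\infty_tL^2$ and $\bu_y$ in $L^2_tL^2$.

\smallskip\noindent{\bf Estimates for $v$.}
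Let $\mathcal X=\|\bu\|_4^4$ and $\mathcal Y=\int|\bu|^2|\bu_y|^2$. Testing with $|\bu|^2\bu$ gives
$$\tfrac14\mathcal X'+\mathcal Y\le\int|P_x||\bu|^2|u|+3\int|P||\bu|^2|\bu_y|+C(1+\mathcal X).$$
The Sobolev inequality in each variable gives
$$\int|fgh|\le\|f\|_2\|g\|_{L^2_xL^\infty_y}\|h\|_{L^\infty_xL^2_y}\le C\|f\|_2\|g\|_2^{\frac12}\|g_y\|_2^{\frac12}\|h\|_2^{\frac12}\big(\|h\|_2+\|h_x\|_2\big)^{\frac12}.$$
Apply this to $(f,g,h)=(P_x,|\bu|^2,u)$ and to $(|\bu||\bu_y|,|\bu|,P)$. Since $u_x=-v_y$, $\|P\|_2^2\le C\mathcal X$ and $\|\nabla P\|_2^2\le4\mathcal Y$, both integrals are at most
$$C(\mathcal X+\mathcal Y)^{\frac34}\mathcal X^{\frac14}(1+\|\bu_y\|_2)^{\frac12}.$$
By Young's and Gronwall's inequalities, $\mathcal X\in L^\infty_t$ and $\mathcal Y\in L^1_t$. Hence $P\in L^2_tH^1\subset L^2_tL^q$.

Now test the equation for $v$ with $|v|^{q-2}v$. Integrate the term $P_y$ by parts and absorb $v_y$ into the dissipation. This yields
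$$\frac d{dt}\|v\|_q^2\le C\big(1+\|P\|_q^2+\|v\|_q^2\big),$$
so $v\in L^\infty_tL^q$ for every $2\le q<\infty$.

\smallskip\noindent{\bf Estimates for $u$.}
The nonlinearity in the equation for $u$, including $P_x$, is a vertical derivative:
\begin{gather*}
(\p_t+Ay\p_x-\p_y^2)u=\p_yg+f_1,\\
g=-uv-\p_x\p_y\Delta^{-1}(u^2-v^2)+2\p_x^2\Delta^{-1}(uv).
\end{gather*}
Let $\mathsf S_t$ be the semigroup of the left side. For $A=0$ it is the heat semigroup in $y$. For $A\ne0$ it has Kolmogorov's kernel
$$\frac{\sqrt3}{2\pi|A|t^2}\exp\Big(-\frac{(y-y')^2}{4t}-\frac{3\big(x-x'-\frac12At(y+y')\big)^2}{A^2t^3}\Big).$$
In both cases $\p_y\mathsf S_t$ and $\mathsf S_t\p_y$ have norm at most $Ct^{-1/2}$ on $L^q$, and $\mathsf S_t$ is bounded on $W^{1,q}$ for $t\le T$.

Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley blocks in $y$. On $L^q$, for $t\le T$,
$$\|\Delta_j\mathsf S_t\|+\|\Delta_j\mathsf S_t\p_y\|\le C\min(t^{-\frac12},2^{-j}t^{-1})\le C2^{-\gamma j}t^{-\frac{1+\gamma}2}.$$
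Fix $T'<T$ and put $B=1+\sup_{t\le T'}\|u\|_\infty^2$. Since $\|g\|_q\le C\|\bu\|_{2q}^2\le CB$, Duhamel's formula gives $\|\Delta_ju\|_q\le CB2^{-\gamma j}$. Since $u_x=-v_y$, we also have
$$\|\Delta_ju\|_{W^{1,q}}\le CB2^j,\qquad \|\Delta_ju\|_4\le C,\qquad\|\Delta_ju\|_{W^{1,4}}\le C2^j .$$
Use $\|f\|_\infty\le C\|f\|_m^{1-2/m}\|f\|_{W^{1,m}}^{2/m}$ with $m=4$ and $m=q>2$. We obtain
\begin{equation}\label{uj}
\|\Delta_ju\|_\infty\le C\min\big(2^{j/2},B2^{-\gamma'j}\big),\qquad\gamma'=\gamma-\tfrac4q .
\end{equation}
Choose $\gamma$ and $q$ so that $\gamma'>\frac12$. Summing over $j$ gives $B\le CB^{2/(1+2\gamma')}$, so $B$ is bounded independently of $T'$. As $\gamma'$ can be arbitrarily close to $1$, \eqref{uj} gives the H\"older bounds. The bounds on $P$ and $p'$ follow.
\end{proof}

\section{Proof of Theorem \ref{reg}}\label{s3}

The theorem follows from a quantitative local statement. In this section
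$$q=120,\qquad B_r=[-r,r]^2,\qquad Q_r=[-r,0]\times B_r .$$
We write $D_t=\p_t+\bU\cdot\nabla$ and $L=D_t-\p_y^2=L_0+v\p_y$. A spatial norm ``on $Q_r$'' means the supremum over $t\in[-r,0]$ of that norm on $B_r$.

\begin{prop}\label{loc}
Let $0<\rho\le1$, and let $(\bU,\theta,p)$ solve \eqref{B} smoothly on $Q_\rho$ with $\nu=1$, $\mu=0$. Assume that on $Q_\rho$
\begin{equation}\label{hyp}
U_y\ge K^{-1},\qquad \|\theta\|_\infty+\|U\|_\infty+[U]_{y,\frac{49}{50}}+\|v\|_q+\|p\|_q\le K .
\end{equation}
There are $C>0$ and $\tau\in(0,\rho)$, depending only on $K$ and $\rho$, such that the trajectory $Z=(X,Y)$ with $Z(0)=0$ stays in $B_\rho$ for $-\tau\le t\le0$ and satisfies
\begin{gather}
\sup_{-\tau\le t\le0}\Big|\int_{-\tau}^tv_x(s,Z(s))\,ds\Big|\le C,\label{key}\\
|\nabla\theta(0,0)|\le C|\nabla\theta(-\tau,Z(-\tau))|.\label{key2}
\end{gather}
Also, $|\nabla\bU(0,0)|$ is bounded in terms of $K$, $\rho$ and $\|\nabla\theta\|_{L^\infty(Q_\rho)}$.
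\end{prop}

We prove three lemmas first. The first two assume the hypotheses of the proposition, and their constants depend on $K$ and $\rho$.

\begin{lem}\label{hol}
On $Q_{\rho/2}$ we have $\|\bU\|_*+\|\bU_y\|_\infty+[\bU_y]_{x,2/9}\le C$, and on $Q_{\rho/4}$ we have $\|\nabla p\|_q\le C$. Moreover, if $f=\dv\bg$ is smooth and $\|\bg\|_\infty+\|Lf\|_q\le K'$ on $Q_{\rho/8}$, then $\|f\|_*\le C(K,K',\rho)$ on $Q_{\rho/16}$.
\end{lem}

\begin{proof}
We first localize \eqref{lin1}. Let $r<R\le\rho$ and $r'=(r+R)/2$, and suppose that \eqref{MN} holds on $Q_R$ with $M,N\ge1$. Choose a smooth $\sigma:\R\to[-R,R]$ with $0\le\sigma'\le1$, equal to the identity on $[-r',r']$ and locally constant outside $[-R,R]$. The function
$$U(t,\sigma(x),\sigma(y))+y-\sigma(y)$$
satisfies \eqref{MN} on $\R^2$ and equals $U$ on $B_{r'}$. Take a cutoff $\chi(t,z)$ that equals $1$ on $Q_r$ and vanishes outside $Q_{r'}$ for $t\le0$. Since $L_0(\chi f)=\chi L_0f+fL_0\chi-2\chi_yf_y$ and $|U|\le K$, \eqref{lin1} gives
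\begin{equation}\label{cut}
\|f\|_{*,Q_r}\le\frac{CM^{10}}{(R-r)^2}\big(N\|f\|_{q,Q_R}+\|f_y\|_{q,Q_R}+\|L_0f\|_{q,Q_R}\big).
\end{equation}

We also use three interpolation inequalities on squares of size comparable to $\rho$. For $0<\ell\le1$ and $0\le\gamma<1$,
\begin{align}
\|f\|_\infty&\le C\big(\ell^{-\frac2q}\|f\|_q+\ell^{\frac59}\|f\|_*\big),\label{i1}\\
\|f_y\|_\infty&\le C\big(\ell^{\gamma-1}[f]_{y,\gamma}+\ell^{\frac23}[f_y]_{y,\frac23}\big),\label{i2}\\
\|\dv\bg\|_\infty&\le C\big(\ell^{-1}\|\bg\|_\infty+\ell^{\frac59}\|\dv\bg\|_*\big).\label{i3}
\end{align}
Here $[f]_{y,0}\le2\|f\|_\infty$. Each follows by comparing a value with an average at scale $\ell$.

Put $\mathcal N=\mathcal N(R)=1+\|\bU\|_{*,Q_R}$ for $\rho/2\le R\le\rho$. Apply \eqref{i1} to $v$ with $\ell=\mathcal N^{-9/5}$. Apply \eqref{i2} to $U$ with $\gamma=\frac{49}{50}$, $\ell=\mathcal N^{-3/2}$, and to $v$ with $\gamma=0$, $\ell=\mathcal N^{-3/5}$. On $Q_R$ we get
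$$|v|+|U_y|\le C\mathcal N^{0.03},\qquad |U_x|=|v_y|\le C\mathcal N^{0.63}.$$
So \eqref{MN} holds with $M=C\mathcal N^{0.03}$ and $N=C\mathcal N^{0.63}$. The interior estimate for $\Delta p=\dv(\theta e_2-2v\bU_y)$ gives
\begin{equation}\label{pl}
\|\nabla p\|_{q,Q_{r'}}\le C(R-r)^{-1}N .
\end{equation}
We have $L_0\bU=\theta e_2-\nabla p-v\bU_y$. Thus \eqref{cut}, used between $r$ and $r'$, yields
$$\mathcal N(r)\le C(R-r)^{-3}\mathcal N(R)^{0.93},\qquad \rho/2\le r<R\le\rho .$$
Iterate this along $r_n=\rho(1-2^{-n-1})$. Since $\mathcal N(\rho)$ is finite, we obtain
$$\log\mathcal N(\rho/2)\le C\sum_{n\ge0}(n+1)(0.93)^n\le C .$$
This bounds $\|\bU\|_*$ and $\|\bU_y\|_\infty$. The bound on $\nabla p$ follows as in \eqref{pl}. The bound on $[\bU_y]_{x,2/9}$ follows from \eqref{i2} for $\bU(x,\cdot)-\bU(x',\cdot)$, with $\gamma=0$ and $\ell=|x-x'|^{1/3}$.

For the last assertion put $\mathcal M=\mathcal M(R)=1+\|f\|_{*,Q_R}$, $\rho/16\le R\le\rho/8$. By \eqref{i3}, $|f|\le C\mathcal M^{9/14}$. Then \eqref{i2} gives $|f_y|\le C\mathcal M^{6/7}$. Now $M$, $N$ and $v$ are bounded, and $L_0f=Lf-vf_y$. So \eqref{cut} gives $\mathcal M(r)\le C(R-r)^{-2}\mathcal M(R)^{6/7}$, and the same iteration applies.
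\end{proof}

The next lemma concerns the acceleration $D_tU=U_{yy}-p_x$. It rests on a cancellation between these two terms.

\begin{lem}\label{acc}
On $Q_{\rho/16}$ we have $[D_tU]_{y,2/3}\le C$.
\end{lem}

\begin{proof}
Let $\chi(z)$ be a cutoff supported in $B_{\rho/2}$ and equal to $1$ on $B_{\rho/4}$. With $\Delta^{-1}$ the Newtonian potential on $\R^2$, set
$$\Theta=\p_x\Delta^{-1}(\chi\theta),\qquad \varpi=p_x-\Theta_y,\qquad f=U_y-\Theta .$$
We have $\p_t(\chi\theta)=-\dv(\chi\theta\bU)+\theta\,\bU\cdot\nabla\chi$. The Calder\'on--Zygmund inequality and Lemma \ref{hol} therefore give
$$\|\Theta\|_\infty+\|D_t\Theta\|_q+\|\varpi\|_q\le C\quad\text{on }Q_{\rho/4}.$$
Differentiate $LU=-p_x$ in $y$. Since $U_y(U_x+v_y)=0$, we get $LU_y=-p_{xy}$. Hence
\begin{equation}\label{good}
Lf=-\varpi_y-D_t\Theta,\qquad D_tU=f_y-\varpi .
\end{equation}

We claim that $|\varpi_y|\le C$ on $Q_{\rho/8}$. Fix $t$ and $z_0=(x_0,y_0)\in B_{\rho/8}$, and write $\bb=\bU_y$. Define
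$$\bg(z)=\big(v(z)-v(z_0)\big)\bb(z)-\big(v(x,y_0)-v(z_0)\big)\bb(x,y_0)-(y-y_0)v_y(z_0)\bb(z_0).$$
The field $\bb$ is divergence free, and each of the last two terms depends on one variable only. Therefore
$$\Delta\varpi_y=-2\p_x\p_y\dv(v\bb)=-2\p_x\p_y\dv\bg\quad\text{in }B_{\rho/4}.$$
On the other hand,
\begin{align*}
\bg(z)={}&\int_{y_0}^y\big(v_y(x,y')\bb(z)-v_y(z_0)\bb(z_0)\big)\,dy'\\
&+\big(v(x,y_0)-v(z_0)\big)\big(\bb(z)-\bb(x,y_0)\big).
\end{align*}
Since $1+\frac29=\frac59+\frac23=\frac{11}9$, Lemma \ref{hol} gives $|\bg(z)|\le C|z-z_0|^{11/9}$ on $B_{\rho/2}$.

Let $h=-2\p_x\Delta^{-1}\dv(\chi\bg)$. The smooth field $\bg$ vanishes at $z_0$ together with its gradient. So $h_y(z_0)$ is given by an absolutely convergent integral, and
$$|h_y(z_0)|\le C\int_{B_{\rho/2}}|z-z_0|^{-3+\frac{11}9}dz\le C .$$
The function $\p_y(\varpi-h)$ is harmonic in $B_{\rho/4}$, and $\varpi-h$ is bounded in $L^q(B_{\rho/4})$. Hence $|\p_y(\varpi-h)(z_0)|\le C$. This proves the claim.

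The function $f$ is bounded, so on a square it is the divergence of a bounded field. By \eqref{good} and Lemma \ref{hol}, $\|f\|_*\le C$ on $Q_{\rho/16}$. The second identity in \eqref{good} finishes the proof.
\end{proof}

The third lemma provides the Green function. We write $\la\eta\ra=(1+\eta^2)^{1/2}$.

\begin{lem}\label{green}
Let $W(t,\eta)$ be a $C^1$ function, defined for $\eta\in\R$, with
$$W(t,0)=0,\qquad M^{-1}\le W_\eta\le M,\qquad |W_t|\le\lambda\la\eta\ra .$$
Let $\varphi$ be real with $\widehat\varphi\in C_c^\infty(\R\setminus\{0\})$. There is a real function $\Gamma^0(t,\xi,\eta)$, smooth in $\xi$ and Lipschitz in $(t,\eta)$, such that
$$-W\Gamma^0_\xi-\Gamma^0_{\eta\eta}=\varphi(\xi)\delta_0(\eta)$$
and, for all $m,n\ge0$,
$$|\p_\xi^m\Gamma^0|+|\p_\xi^m\Gamma^0_\eta|+\lambda^{-1}|\p_\xi^m\Gamma^0_t|\le C(m,n,M,\varphi)\la\xi\ra^{-n}\la\eta\ra^{-n}.$$
\end{lem}

\begin{proof}
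Let $\mathcal V$ be the Hilbert space with $\|G\|_{\mathcal V}^2=\int(|G'|^2+\la\eta\ra|G|^2)\,d\eta$. Replacing $\la\eta\ra$ by $\eta\tanh\eta$ gives an equivalent norm. For $k$ near the support of $\widehat\varphi$, the operator $\mathcal A=-\p_\eta^2-ikW$ is bounded from $\mathcal V$ to $\mathcal V'$.

Put $a=1+i\epsilon\,\mathrm{sgn}(k)\tanh\eta$. For small $\epsilon>0$,
$$\mathrm{Re}\int a(\mathcal AG)\overline G\ge\frac12\|G'\|_2^2-\frac{\epsilon^2}2\|G\|_2^2+\frac{\epsilon|k|}M\int\eta\tanh\eta\,|G|^2\ge c\|G\|_{\mathcal V}^2 .$$
Multiplication by $a$ is an automorphism of $\mathcal V'$. By the Lax--Milgram theorem, $\mathcal A$ has a uniformly bounded inverse. The operator $e^{s\la\eta\ra}\mathcal Ae^{-s\la\eta\ra}$ differs from $\mathcal A$ by $O(s)$ in norm, so it also has a uniformly bounded inverse for a small fixed $s>0$.

Multiplication by $\la\eta\ra$ maps $\mathcal V$ to $\mathcal V'$. Hence the conjugated operator and its inverse are smooth in $k$, and their $k$-derivatives are Lipschitz in $t$ with constant $C\lambda$. Since $\mathcal V\subset L^\infty$, the solution of $\mathcal AG=\delta_0$ satisfies
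$$|\p_k^nG|+\lambda^{-1}|\p_k^nG_t|\le C_ne^{-s|\eta|}.$$
Integrating $G''=-ikWG$ from $\pm\infty$ gives $|\p_k^nG'|\le C_ne^{-s|\eta|/2}$. We take
$$\Gamma^0=\mathrm{Re}\,\frac1{2\pi}\int\widehat\varphi(k)G(t,k,\eta)e^{ik\xi}\,dk .$$
The decay in $\xi$ follows by integration by parts in $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
Let $d=\rho/100$. By Lemma \ref{hol} we can fix $\tau\le d$ so that $Z(t)\in B_d$ for $-\tau\le t\le0$. All values of the solution used below lie in $Q_{3d}\subset Q_{\rho/16}$.

\smallskip\noindent{\bf Decomposition of $v_x$.}
Fix $\chi\in C_c^\infty(-d,d)$ equal to $1$ near $0$. Fix a real even Schwartz function $\phi$ with $\widehat\phi\in C_c^\infty$ equal to $1$ near $0$, and put $\varphi(\xi)=8\phi(8\xi)-\phi(\xi)$. For $r=2^{-j}$, $j\ge0$, define
$$I_r(t)=\int\varphi(\xi)\chi(r^3\xi)\,v_x(t,X+r^3\xi,Y)\,d\xi .$$
The sum over $r$ telescopes:
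$$v_x(t,Z(t))=\int\phi(\xi)\chi(\xi)v_x(t,X+\xi,Y)\,d\xi+\sum_rI_r(t).$$
The series converges uniformly because $v$ is smooth. The first term is bounded after an integration by parts. Thus \eqref{key} follows once we show
\begin{equation}\label{Ir}
\Big|\int_{-\tau}^tI_r\,ds\Big|\le Cr^{\frac29}.
\end{equation}

\smallskip\noindent{\bf The frame of the particle.}
Use the coordinates $x=X(t)+r^3\xi$, $y=Y(t)+r\eta$, and let $\la\cdot,\cdot\ra$ be the integral pairing in $(\xi,\eta)$. Take a smooth $\sigma:\R\to[-2d,2d]$ with $0\le\sigma'\le1$, equal to the identity on $[-d,d]$. Define
\begin{gather*}
W=\frac{U(t,X,Y+\sigma(r\eta))-U(t,Z)+r\eta-\sigma(r\eta)}{r},\\
H=\frac{U(t,x,y)-U(t,X,y)}{r^3},\qquad V=\frac{v(t,x,y)-v(t,Z)}r .
\end{gather*}
In the region $|r^3\xi|,|r\eta|\le d$ we have
$$D_t=r^{-2}W\p_\xi+\mathcal D,\qquad \mathcal D:=\p_t+H\p_\xi+V\p_\eta,\qquad H_\xi+V_\eta=0,$$
where $\p_t$ is now taken at fixed $(\xi,\eta)$. Write $g^\circ=g-g|_{\xi=0}$. Lemma \ref{hol}, and Morrey's inequality for $p$, give
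\begin{equation}\label{coef}
\begin{gathered}
|H_\xi|\le C,\qquad|H|\le C|\xi|,\qquad |V-V^\circ|\le C|\eta|,\\
|V^\circ|\le Cr^{\frac23}\la\xi\ra,\qquad |p^\circ|\le Cr^{\frac52}\la\xi\ra .
\end{gathered}
\end{equation}

Clearly $W(t,0)=0$ and $C^{-1}\le W_\eta\le C$ on $\R$. For fixed $|h|\le2d$,
$$\frac d{dt}U(t,Z+he_2)=D_tU(t,Z+he_2)+\big(\bU(t,Z)-\bU(t,Z+he_2)\big)\cdot\nabla U(t,Z+he_2).$$
The last term is $O(|h|)$, because $\bU_y$ and $\nabla U=(-v_y,U_y)$ are bounded. By Lemma \ref{acc},
\begin{equation}\label{Wt}
|W_t|\le Cr^{-\frac13}|\eta|^{\frac23}.
\end{equation}

Apply Lemma \ref{green} with $\lambda=Cr^{-1/3}$, and set
$$\Gamma=\chi(r^3\xi)\chi(r\eta)\Gamma^0,\qquad\Phi=-\Gamma_\xi .$$
Both functions obey the bounds of that lemma, and
$$-W\Gamma_\xi-\Gamma_{\eta\eta}=\chi(r^3\xi)\varphi(\xi)\delta_0(\eta)+\mathcal R .$$
The remainder $\mathcal R$ collects the derivatives of the cutoffs. It is supported where $|\xi|+|\eta|\ge c/r$, so $\|\mathcal R_\xi\|_{L^1}\le Cr^4$.

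\smallskip\noindent{\bf The first step of the normal form.}
Since $v_x=r^{-2}V_\xi$ and $|V|\le C/r$, integration by parts gives
$$I_r=r^{-2}\la\Phi,WV_\xi-V_{\eta\eta}\ra+O(r).$$
The equation $Lv=\theta-p_y$ becomes
$$r^{-2}(WV_\xi-V_{\eta\eta})=r^{-1}\theta-r^{-2}p_\eta-\mathcal DV-r^{-1}Y''(t).$$
Because $\int\Phi\,d\xi=0$, functions independent of $\xi$ drop out of every pairing with $\Phi$ or its derivatives. Hence
\begin{align*}
I_r={}&r^{-1}\la\Phi,\theta\ra-\frac d{dt}\la\Phi,V^\circ\ra+\la\Phi_t,V^\circ\ra+\la(H\Phi)_\xi,V^\circ\ra\\
&+\tfrac12\la\Phi_\eta,(V^2)^\circ\ra+r^{-2}\la\Phi_\eta,p^\circ\ra+O(r).
\end{align*}
By \eqref{coef}, the last four pairings contribute $O(r^{1/3})$, $O(r^{2/3})$, $O(r^{2/3})$ and $O(r^{1/2})$ respectively. Therefore
\begin{equation}\label{nf1}
I_r=r^{-1}\la\Phi,\theta\ra-\frac d{dt}\la\Phi,V^\circ\ra+O(r^{\frac13}),\qquad|\la\Phi,V^\circ\ra|\le Cr^{\frac23}.
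\end{equation}

\smallskip\noindent{\bf The second step of the normal form.}
Put $\ell=r^{4/3}$. Let $\zeta(\eta)\in[0,1]$ be smooth, equal to $0$ for $|\eta|\le\ell$ and to $1$ for $|\eta|\ge2\ell$, with $|\zeta'|\le C/\ell$. Define
$$\Psi=\frac{\zeta\,\Gamma}{W},\qquad\text{so that}\qquad W\Psi_\xi=-\zeta\Phi .$$
The temperature is transported by the divergence free field $(r^{-2}W+H,V)$. Thus
$$\frac d{dt}\la\Psi,\theta\ra=\la\mathcal D\Psi,\theta\ra-r^{-2}\la\zeta\Phi,\theta\ra,$$
which we rewrite as
\begin{equation}\label{nf2}
r^{-1}\la\Phi,\theta\ra=-\frac d{dt}\,r\la\Psi,\theta\ra+r\la\mathcal D\Psi,\theta\ra+r^{-1}\la(1-\zeta)\Phi,\theta\ra .
\end{equation}
The last term is $O(\ell/r)=O(r^{1/3})$. The function $\Psi$ is supported in $|\eta|\ge\ell$. By Lemma \ref{green}, \eqref{Wt} and $|W|\ge c|\eta|$,
$$|\eta|\big(|\Psi|+|\Psi_\xi|\big)+\eta^2|\Psi_\eta|+r^{\frac13}|\eta|^{\frac43}|\Psi_t|\le C\la\xi\ra^{-3}\la\eta\ra^{-3}.$$
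Together with \eqref{coef}, this gives $\|\Psi\|_{L^1}\le C\log(2/r)$ and
$$\|\mathcal D\Psi\|_{L^1}\le C\big(r^{-\frac13}\ell^{-\frac13}+\log(2/r)+r^{\frac23}\ell^{-1}\big)\le Cr^{-\frac79}.$$
Insert \eqref{nf2} in \eqref{nf1} and integrate in time. Since $|\theta|\le K$, we obtain \eqref{Ir}, and hence \eqref{key}.

\smallskip\noindent{\bf Conclusion.}
Let $\mathcal I(t)=\int_{-\tau}^tv_x(s,Z(s))\,ds$, and put $G=\theta_x+\mathcal I\theta_y$ along the trajectory. In these variables \eqref{ode} no longer contains $v_x$:
$$\frac d{dt}\theta_y=-U_y(G-\mathcal I\theta_y)-v_y\theta_y,\qquad \frac d{dt}G=v_y(G-\mathcal I\theta_y)+\mathcal I\frac d{dt}\theta_y .$$
All coefficients are bounded, so Gronwall's inequality gives \eqref{key2}.

Finally, $f=v_x-U_y$ is the divergence of a bounded field and $Lf=\theta_x$. By Lemma \ref{hol}, $f(0,0)$ is bounded in terms of $K$, $\rho$ and $\|\nabla\theta\|_{L^\infty(Q_\rho)}$. This bounds $v_x$, and the other entries of $\nabla\bU$ are already bounded.
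\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Periodic solutions are lifted to $\R^2$. The reflection $(U,v,\theta,p)(x,y)\mapsto(-U,v,\theta,p)(-x,y)$ lets us assume that $U_y$ is positive in the region considered.

(1) There is $\rho>0$ such that $U_y$ has a uniform positive lower bound on $(t_0,z_0)+Q_\rho$ for all $(t_0,z_0)$ near $(T,z_*)$ with $t_0<T$. Subtract from $p'$ its mean over $z_0+B_\rho$. By Proposition \ref{apr} and Poincar\'e's inequality, \eqref{hyp} then holds on all these cylinders with one constant $K$. By \eqref{key2},
\begin{equation}\label{fin}
|\nabla\theta(t_0,z_0)|\le C\sup_{t\le T-\tau}\|\nabla\theta(t)\|_\infty<\infty .
\end{equation}
The last assertion of Proposition \ref{loc}, used with a smaller $\rho$, then bounds $\nabla\bU$.

(2) Given $(t_0,z_0)$, apply Proposition \ref{loc} to the Galilean transform of the solution with velocity
$$\bU\big(t_0+t,\ x_0+Ay_0t+x,\ y_0+y\big)-(Ay_0,0).$$
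Its first component is $Ay$ plus a translate of $u$. So $K$ and $\rho$ can be chosen independently of $z_0\in\Omega$ and of $t_0$ near $T$. Then \eqref{fin} holds uniformly on $\Omega$, and \eqref{BKM} continues the solution.
\end{proof}

\section{Proofs of Theorem \ref{stab} and Corollary \ref{large}}\label{s4}

We use a bootstrap argument to keep $U_y$ between $\frac12$ and $\frac32$, and then apply Theorem \ref{reg}.

\begin{proof}[Proof of Theorem \ref{stab}]
After the dilation \eqref{dil}, the viscosity is $1$ and the horizontal frequencies lie in $\kappa\mathbb Z$, where $\kappa=\nu^{1/2}\le1$. The hypothesis gives, for all $t$,
$$\|\omega^{(0)}\|_{H^3}+\|\theta(t)\|_2+\|\theta(t)\|_\infty\le\delta:=\varepsilon\kappa^{2\beta-1}.$$
Fix $q\ge120$ with $2\beta-1-\frac2q>\frac13$. Constants depend only on $\beta$.

A bar denotes the horizontal average, and $\bw=(w,v)=\bu-\overline\bu$. Note that $\overline v=0$. All norms are taken on the dilated cylinder, also for functions of $y$ alone. By dilation, if $\overline f=0$ then
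\begin{equation}\label{PS}
\|f\|_q\le C\kappa^{-\frac2q}\|\nabla f\|_2 .
\end{equation}
In particular $\|\bw(0)\|_{W^{2,\infty}}+\|\bu_y(0)\|_\infty\le C\kappa^{-2/q}\delta$.

On an interval $[0,T]$ of existence, define
$$E=\sup_t\big(\|\bw_y\|_2+\|\min(|D_x|,1)\bw\|_2\big),\qquad m=\sup_t\|\bw\|_\infty .$$
The bootstrap assumption is
\begin{equation}\label{boot}
\sup_t\|\bu_y\|_\infty\le\tfrac12,\qquad m\le c_0\kappa^{\frac13}\big(\log\tfrac3\kappa\big)^{-\frac12},
\end{equation}
where $c_0\le1$ will be chosen small. Then \eqref{MN} holds with $M=2$ and $N=1$.

By Plancherel's theorem, $\|\min(|D_x|,1)f\|_2^2$ is comparable to $\int_0^1\|f(\cdot+he_1)-f\|_2^2\,dh$. This gives the product estimate
\begin{equation}\label{prod}
\|\p_y(\bw\otimes\bw)\|_2+\|\min(|D_x|,1)(\bw\otimes\bw)\|_2\le CmE .
\end{equation}
Let $J$ be a Fourier multiplier in $x$ whose symbol is smooth and even, takes values in $[0,1]$, equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. Put $\bh=(1-J)\bu$. We write $L_0=\overline L+w\p_x$, where $\overline L=\p_t+\overline U\p_x-\p_y^2$ commutes with multipliers in $x$. By \eqref{press},
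\begin{equation}\label{eqG}
\begin{gathered}
L_0\bu=\mathbf G:=(1-\Q)(\theta e_2)+(2\Q-1)(v\bU_y),\\
(\p_t-\p_y^2)\overline u=-\overline{vU_y}=-\p_y\overline{vw}.
\end{gathered}
\end{equation}

\smallskip\noindent{\bf Pointwise estimates.}
We have $L_0\bw=\mathbf G+\overline{vU_y}\,e_1$, so $\|L_0\bw\|_q\le C(\delta+\|\bw\|_q)$. Apply \eqref{PS} to $J\bw$, and interpolate $\bh$ between $L^2$ and $L^\infty$. This gives
$$\|\bw\|_q\le C\kappa^{-\frac2q}E+CE^{\frac2q}m^{1-\frac2q}.$$
We insert these bounds in \eqref{lin1} and absorb $m\le\sup_t\|\bw\|_*$ by Young's inequality. We obtain
\begin{equation}\label{pt}
m+\sup_t\big(\|\bw_y\|_\infty+\|\bw\|_q\big)\le C\kappa^{-\frac2q}(\delta+E).
\end{equation}

\smallskip\noindent{\bf Estimates for the high frequencies.}
From \eqref{eqG},
$$L_0\bh=(1-J)\mathbf G+J\big(\p_x(w\bw)+v_y\bw\big)-w\,\p_xJ\bw .$$
Write $v\bU_y=v\bw_y+v\overline U_ye_1$ in $\mathbf G$. Since $J$ commutes with $\Q$ and with $\overline U_y$, \eqref{prod} gives $\|L_0\bh\|_2\le C(\delta+mE+\|\bh\|_2)$. By \eqref{lin2},
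$$\sup_t\big(\|\bh_y\|_2+\||D_x|^{\frac12}\bh\|_2\big)\le C\big(\delta+mE+\sup_t\|\bh\|_2\big).$$
Let $\Pi$ be the projection onto the frequencies $0<|k|\le\Lambda$, where $\Lambda\ge1$. Then
$$\|\bh\|_2\le\Lambda^{-\frac12}\||D_x|^{\frac12}\bh\|_2+2\|\Pi\omega\|_2,\qquad\|\nabla J\bw\|_2\le\|\Pi\omega\|_2 .$$
We fix $\Lambda$ as a large absolute constant and conclude that
\begin{equation}\label{hi}
E\le C\big(\delta+mE+\sup_t\|\Pi\omega\|_2\big).
\end{equation}

\smallskip\noindent{\bf Estimates for the zero mode.}
By \eqref{eqG}, $(\p_t-\p_y^2)\overline\omega=\p_y^2R$ with $R=\overline{vw}$. We have $\|R_y\|_2\le CmE$ and $\|R\|_2\le\kappa^{-1}mE$. Split $\overline\omega=\omega^1+\omega^2$, where
$$\omega^2=\int_0^{(t-1)_+}e^{(t-s)\p_y^2}\p_y^2R(s)\,ds .$$
The $L^2(\R)$ norm of a function of $y$ is $(\kappa/2\pi)^{1/2}$ times its norm on the cylinder. The heat kernel bounds therefore give
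\begin{equation}\label{zero}
\begin{aligned}
\|\omega^1\|_2&\le\delta+CmE,\\
\|\omega^2_y\|_2&\le CmE\int_1^\infty\min\big(s^{-1},\kappa^{-1}s^{-\frac32}\big)ds\le CmE\log\tfrac3\kappa,\\
\|\overline\omega\|_\infty&\le C\delta+C\kappa^{\frac12}mE\int_0^\infty\min\big(s^{-\frac34},\kappa^{-1}s^{-\frac54}\big)ds\le C(\delta+mE).
\end{aligned}
\end{equation}

\smallskip\noindent{\bf Estimates for the low frequencies.}
We claim that if $f=\Pi f$ and $\overline Lf=\Pi(\p_xg_1+\p_yg_2+g_3)$, then
\begin{equation}\label{ed}
\|f(t)\|_2\le\|f(0)\|_2+C\sup_t\big(\|\Pi g_1\|_2+\kappa^{-\frac13}\|\Pi g_2\|_2+\kappa^{-\frac23}\|\Pi g_3\|_2\big).
\end{equation}
The solution operator $\overline S$ of $\overline L$ is a contraction on $L^2$. Lemma \ref{grad} applies to it with $N=0$, hence for all $t>s$. So
$$\|\overline S(t,s)\p_x\Pi\|_{L^2\to L^2}\le C\min\big(\Lambda,(t-s)^{-\frac32}\big).$$
This is integrable in time and handles $g_1$. Since $|k|\ge\kappa$ on the range of $\Pi$, it also shows that $\|\overline S(t,s)\Pi\|\le\frac12$ when $t-s\ge T_*:=C\kappa^{-2/3}$. By the energy inequality, the sources $\p_yg_2$ and $g_3$ acting during an interval of length $T_*$ contribute at most
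$$CT_*^{\frac12}\sup_t\|\Pi g_2\|_2+T_*\sup_t\|\Pi g_3\|_2 .$$
Summing a geometric series over such intervals proves \eqref{ed}.

The vorticity equation gives
$$\overline L\,\Pi\omega=\Pi\big(\theta_x-\operatorname{curl}\dv(\bw\otimes\bw)-\dv(\bw\,\omega^1)-v\,\omega^2_y\big).$$
By \eqref{prod}, $\|\Pi\dv(\bw\otimes\bw)\|_2\le CmE$. Combining \eqref{hi}, \eqref{zero} and \eqref{ed}, we find
$$E\le C\delta+C\big(\kappa^{-\frac13}m+\kappa^{-\frac23}m^2\log\tfrac3\kappa\big)(\delta+E)\le C\delta+Cc_0(\delta+E).$$

\smallskip\noindent{\bf Closing the bootstrap.}
Choose $c_0$ small. Then $E\le C\delta$. Since $\overline u_y=-\overline\omega$, \eqref{pt} and \eqref{zero} give
$$m+\sup_t\big(\|\bu_y\|_\infty+\|\bw\|_q\big)\le C\varepsilon\kappa^{2\beta-1-\frac2q}.$$
The exponent exceeds $\frac13$. So for small $\varepsilon_0$ both bounds in \eqref{boot} improve by a factor of two, and they hold in the improved form at $t=0$. By continuity they hold on the whole maximal interval of existence. Thus $U_y\ge\frac12$ there, and Theorem \ref{reg} shows that the solution is global. Undoing the dilation, and using $\|\bw\|_2\le\kappa^{-1}E$, gives \eqref{st1}.

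It remains to prove \eqref{st2}. In the dilated variables, $\|\nabla U\|_\infty$, $\|\bw\|_\infty$, $\|v\|_q$ and $\|\nabla p\|_q$ are bounded uniformly in time. Since $\overline u_y$ and $\overline{vU_y}$ are bounded, \eqref{eqG} gives $\|\overline u(t)-\overline u(s)\|_\infty\le C$ for $|t-s|\le1$. Given $t_0\ge1$ and $z_0$, pass to the frame centered at $(t_0,z_0)$ that moves with constant horizontal speed $U(t_0,z_0)$. After normalizing $p$, \eqref{hyp} holds with $\rho=1$ and a uniform $K$. By \eqref{key2},
$$\|\nabla\theta(t_0)\|_\infty\le C\|\nabla\theta(t_0-\tau)\|_\infty,\qquad t_0\ge1 .$$
Iterating this inequality gives \eqref{st2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
By reflection we may assume $A>0$. The pair $(A^{-1}\bu,A^{-2}\theta)(t/A,z)$ solves the system with shear $1$ and viscosity $\nu/A\le1$. Theorem \ref{stab} with $\beta=\frac34$ applies to it if
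$$A^{-1}\|\omega^{(0)}\|_{H^3}+A^{-2}\|\theta^{(0)}\|_\infty+\nu^{-\frac12}A^{-\frac32}\|\theta^{(0)}\|_2\le\varepsilon_0(\nu/A)^{\frac34}.$$
The stated lower bound on $A$ implies this inequality.
\end{proof}

\end{document}
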